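\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Gnhalf}{\mathbb{G}(n,1/2)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LCIS}{\mathsf{LCIS}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\online}{\mathsf{ONLINE}}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\aut}{aut}

\title{A Short Proof of Online Hardness\\ for Large Common Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the online search for a large common induced subgraph of two independent random graphs $G_1, G_2 \sim \Gnhalf$. A theorem of Gamarnik, R\'acz, and Schoenbach~\cite{GRS26} states that an online algorithm reaches size $(2+\eps)\log_2 n$ with probability at most $n^{-\Omega(\log n)}$. Their argument combines an interpolation between correlated inputs with a multi overlap gap property. We give a one-page proof that uses neither. We weight the partial solution by its number of automorphisms, and show that passing from size $k$ to size $k+1$ multiplies the expected weight by at most $(k+1)n^2 2^{-k}$. Iterating this inequality bounds the success probability by $n^{-(\eps^2/2 - o(1))\log_2 n}$. The constant $\eps^2/2$ is optimal.
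\end{abstract}

\section{Introduction}

Given graphs $G_1$ and $G_2$, the \emph{largest common induced subgraph} ($\LCIS$) problem asks for vertex sets $S_1$ and $S_2$, as large as possible, such that $G_1[S_1]$ and $G_2[S_2]$ are isomorphic. Any such pair of subgraphs is a \emph{solution}, and its \emph{size} is $|S_1| = |S_2|$. We write $\LCIS(n)$ for the version in which $G_1$ and $G_2$ are drawn independently from $\Gnhalf$.

The optimum of $\LCIS(n)$ is $(4-o(1))\log_2 n$ with high probability, by a result of Chatterjee and Diaconis~\cite{CD23}. Gamarnik, R\'acz, and Schoenbach~\cite{GRS26} showed that a greedy algorithm gets halfway there. This algorithm is \emph{online}: it sees one new vertex of each graph per round and never removes a vertex from its solution. The main theorem of~\cite{GRS26} says that the factor of two is unavoidable for such algorithms.

\begin{theorem}[Impossibility, informal]
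For every fixed $\eps > 0$, every online algorithm for $\LCIS(n)$ returns, with high probability, a solution of size less than $(2+\eps)\log_2 n$.
\end{theorem}

The purpose of this paper is to derive this theorem, in its full quantitative form, from one elementary inequality about a single run of the algorithm.

\subsection{The limits of online algorithms}

We use the model of~\cite[Definition~1]{GRS26}, which we now restate.

\begin{definition}[Online algorithms for $\LCIS$]\label{def:online}
An algorithm $\Alg \in \online(n)$ runs for $n$ rounds on two graphs $G_1, G_2$ with vertex set $[n]$, using a seed $\omega \in \Omega$. For $j \in \{1,2\}$, it holds after round $t$ a set $P_j^{(t)}$ of processed vertices of $G_j$ and a set $S_j^{(t)} \subseteq P_j^{(t)}$ of accepted ones. All four sets are empty at $t = 0$. Each choice of $\Alg$ is an arbitrary function of $\omega$ and of what has been revealed before that choice. Round $t$ has two steps.
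\begin{enumerate}
\item \emph{(Processing.)} For $j \in \{1,2\}$, the algorithm picks $v_j^{(t)} \notin P_j^{(t-1)}$ and sets $P_j^{(t)} := P_j^{(t-1)} \cup \{v_j^{(t)}\}$. Then $G_1[P_1^{(t)}]$ and $G_2[P_2^{(t)}]$ are revealed.
\item \emph{(Updating.)} The algorithm either keeps both accepted sets unchanged, or picks a pair $(v_1, v_2) \in P_1^{(t)} \times P_2^{(t)}$ with $v_j = v_j^{(t)}$ for at least one $j$, and sets $S_j^{(t)} := S_j^{(t-1)} \cup \{v_j\}$ for both $j$. In either case $G_1[S_1^{(t)}] \cong G_2[S_2^{(t)}]$ must hold.
\end{enumerate}
We call $(G_1[S_1^{(t)}], G_2[S_2^{(t)}])$ the \emph{partial solution} after round $t$. The size of the output is $|\Alg(G_1, G_2, \omega)| := |S_1^{(n)}| = |S_2^{(n)}|$.
\end{definition}

The model gives the algorithm two freedoms that a proof must account for. One vertex of an accepted pair may have been processed long ago. Moreover, the algorithm commits only to vertex sets, so the isomorphism between them may change completely from round to round.

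The following is~\cite[Theorem~4]{GRS26} with an explicit bound.

\begin{theorem}[Impossibility, formal]\label{thm:main}
Let $n \geq 2$, $(G_1, G_2) \sim \Gnhalf^{\otimes 2}$, $\Alg \in \online(n)$, and $\omega \in \Omega$. Set $a := \lceil 2\log_2 n \rceil$. For every integer $r \geq 0$,
\begin{equation}\label{eq:tail}
\Pr\left(|\Alg(G_1, G_2, \omega)| \geq a + r\right) \leq (a+r)!\, 2^{-\binom{r}{2}}.
\end{equation}
In particular, for every fixed $\eps > 0$,
\begin{equation}\label{eq:main}
\Pr\left(|\Alg(G_1, G_2, \omega)| \geq (2+\eps)\log_2 n\right) \leq n^{-\frac{\eps^2}{2}\log_2 n + O(\log\log n)} = n^{-\Omega(\log n)}.
\end{equation}
\end{theorem}

The bounds are uniform in $\omega$, so they also hold for a random seed independent of the input. In~\cite{GRS26}, the constant in place of $\eps^2/2$ is $1/\lceil 40/(3\eps^2) \rceil$. As a complement, we check that the short proof loses nothing in this constant.

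\begin{proposition}[Sharpness]\label{prop:sharp}
For every fixed $\eps > 0$, some deterministic online algorithm finds a solution to $\LCIS(n)$ of size at least $(2+\eps)\log_2 n$ with probability at least $n^{-\frac{\eps^2}{2}\log_2 n - O(\log\log n)}$.
\end{proposition}

\subsection{Related work}

\paragraph{Existential results for $\LCIS$.}
Chatterjee and Diaconis~\cite{CD23} located the optimum of $\LCIS(n)$ within two consecutive integers. Surya, Warnke, and Zhu~\cite{SWZ25} extended this to all constant edge densities.

\paragraph{Overlap gap properties.}
The overlap gap property (OGP) originates in the work of Gamarnik and Sudan~\cite{GS17} on local algorithms. Gamarnik, K{\i}z{\i}lda\u{g}, and Warnke~\cite{GKW25} developed a version for online algorithms that search for independent sets, and~\cite{GRS26} adapts it to $\LCIS$. That proof stops the algorithm at the time $\tau$ when it reaches size $\lceil(2-\eps/2)\log_2 n\rceil$ and completes the input in $\Theta(\eps^{-2})$ conditionally independent ways. It bounds the probability that all runs succeed from below by Jensen's inequality, and from above by a truncated first moment over tuples of overlapping solutions. We know of no other proof for $\LCIS$.

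One step there appears to need an additional argument. The proof of~\cite[Lemma~3]{GRS26} uses that each final solution meets $P_j^{(\tau)}$ exactly in $S_j^{(\tau)}$, whereas the model allows a vertex processed before $\tau$ to be accepted after $\tau$. Our proof covers these late acceptances.

\paragraph{Direct arguments.}
The closest work in method is that of Dhawan, K{\i}z{\i}lda\u{g}, Maitra, Mao, and Wee~\cite{DKMMW26}, who showed that correlated inputs can be avoided in proving online hardness for induced matchings. They condition at a stopping time and take a first moment over the unprocessed vertices that later join the solution. Section~\ref{sec:changing} explains why this count does not transfer as it stands to $\LCIS$. Our starting point is older: we estimate the chance of growing by one vertex, as in the analysis of the greedy independent set algorithm by Grimmett and McDiarmid~\cite{GM75}.

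\paragraph{Weights and automorphisms.}
Recursions for expected weights have been used against adaptive query algorithms, for example by Alweiss, Ben Hamida, He, and Moreira~\cite{ABHM19}. Automorphism counts are also known to enter the probability that a given graph is built by random vertex additions; see Banerji, Mansour, and Severini~\cite{BMS13}. Our Claim~\ref{clm:extension} is a standard count of this kind. What we add is the use of the automorphism count as the weight of an online algorithm's partial solution.

\subsection{Open problems}

\paragraph{The second-order term.}
By~\eqref{eq:tail}, the output of an online algorithm has size at most $2\log_2 n + O(\sqrt{\log n \log\log n})$ with high probability. Greedy reaches $2\log_2 n - O(\log\log n)$~\cite[Corollary~1]{GRS26}. Is the online optimum $2\log_2 n + O(1)$?

\paragraph{Look-ahead.}
The algorithms of~\cite{GKW25} may query some pairs at unprocessed vertices, and~\cite{GRS26} asks about the analogous class for $\LCIS$. Can the weight be modified to pay for such queries?

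\subsection{Notation}

We write $[n] := \{1, \dots, n\}$ and $L := \log_2 n$. The subgraph of $G$ induced by $S$ is $G[S]$, and $G - y$ is $G$ with the vertex $y$ deleted. We let $\iso(H, F)$ be the number of isomorphisms from $H$ to $F$, and $\aut(H) := \iso(H,H)$. Composing with a fixed isomorphism shows that
\begin{equation}\label{eq:iso}
\iso(H,F) = \aut(H) = \aut(F) \ \text{ if } H \cong F, \qquad \iso(H,F) = 0 \ \text{ otherwise.}
\end{equation}
The indicator of an event $\mathcal{B}$ is $\mathbf{1}\{\mathcal{B}\}$. Asymptotic statements refer to $n \to \infty$, and implicit constants depend only on $\eps$.

\subsection{Outline}

Section~\ref{sec:ideas} motivates the choice of weight. Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main} and uses no outside results. Section~\ref{sec:greedy}, which is independent of it, proves Proposition~\ref{prop:sharp}.

\section{Proof ideas}\label{sec:ideas}

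\subsection{A fixed isomorphism}

Suppose first that the algorithm keeps an isomorphism $\pi$ and only ever extends it. In round $t$ it has at most $2t-1$ pairs to choose from, hence at most $n^2$ over the whole run. Each pair contains a vertex whose edges were hidden until that round. When the solution has size $k$, a given pair therefore extends $\pi$ with probability $2^{-k}$. So the step from $k$ to $k+1$ succeeds with probability at most $n^2 2^{-k}$, and $r$ steps beyond $\lceil 2L \rceil$ succeed with probability at most $2^{-0}2^{-1}\cdots 2^{-(r-1)} = 2^{-\binom{r}{2}}$.

\subsection{Changing isomorphisms}\label{sec:changing}

When $\pi$ may change, a step can be far more likely. If the current graph $H$ has $k$ vertices and no edges, then two new vertices need only have the same \emph{number} of neighbors in their copies of $H$. This has probability of order $k^{-1/2}$.

The obvious union bounds do not handle this. Summing over all bijections at each step costs $(k+1)!$, which overwhelms $2^{-k}$. One could instead stop at size $k$ and sum just once, over the final bijection and the $n^{2r}$ choices of $r$ further pairs, in the manner of~\cite{DKMMW26}. But these pairs might contain only $r/2$ unprocessed vertices of each graph, matched to one another by the final bijection. Then at most $r(k+r)/2$ constraints involve hidden edges, too few to offset $n^{2r}$ when $k + r < 4L$.

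The way out is that \emph{a likely step uses up symmetry}. Let $H^+$ be $H$ together with a new, randomly attached vertex. Claim~\ref{clm:extension} below says that for any target graph $F$,
\[
\Pr(H^+ \cong F) \leq (k+1)\, 2^{-k} \cdot \frac{\aut(H)}{\aut(F)}.
\]
If the step succeeds, then $F$ becomes the current graph, so the ratios telescope along the run. A factorial is thus paid only once. To make this precise, we track the expected number of automorphisms of the partial solution.

\section{Proof of impossibility for online algorithms}\label{sec:proof}

Fix $\Alg$ and $\omega$, so that the run is a function of $(G_1, G_2)$, and abbreviate $|\Alg| := |\Alg(G_1, G_2, \omega)|$. The two accepted sets always have equal size, so an update adds exactly one new vertex to each. The run therefore passes through exactly one partial solution $(H_1, H_2)$ of each size $k \leq |\Alg|$. Define its weight by
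\[
Z_k := \iso(H_1, H_2) = \aut(H_1) = \aut(H_2),
\]
and set $Z_k := 0$ if $k > |\Alg|$. Then
\begin{equation}\label{eq:sandwich}
\mathbf{1}\{|\Alg| \geq k\} \leq Z_k \leq k!.
\end{equation}

\begin{lemma}\label{lem:step}
For every $k \geq 1$, we have $\E[Z_{k+1}] \leq (k+1)\, n^2\, 2^{-k}\, \E[Z_k]$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:step} for $k = a, \dots, a+r-1$. Using $n^2 \leq 2^a$ and both sides of~\eqref{eq:sandwich}, we get
\[
\Pr(|\Alg| \geq a+r) \leq \E[Z_{a+r}] \leq a! \prod_{i=0}^{r-1} (a+i+1)\, 2^{-i} = (a+r)!\, 2^{-\binom{r}{2}},
\]
which is~\eqref{eq:tail}. For~\eqref{eq:main}, take $r := \lceil (2+\eps)L \rceil - a = \eps L + O(1)$. Then $\binom{r}{2} = \eps^2L^2/2 + O(L)$, while $(a+r)! = 2^{O(L \log L)}$.
\end{proof}

The lemma rests on a computation about a single random vertex.

\begin{claim}\label{clm:extension}
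Let $H$ and $F$ be fixed graphs on $k$ and $k+1$ vertices, respectively. Form $H^+$ by joining a new vertex $x$ to each vertex of $H$ independently with probability $1/2$. Then
\[
\E[\iso(H^+, F)] \leq (k+1)\, 2^{-k} \aut(H).
\]
\end{claim}

\begin{proof}
A bijection $V(H^+) \to V(F)$ sending $x$ to $y$ is an isomorphism if and only if it restricts to an isomorphism $H \to F - y$ and each of the $k$ pairs at $x$ has the same edge status as its image. The first condition is deterministic, and the second has probability $2^{-k}$. Hence
\[
\E[\iso(H^+, F)] = 2^{-k} \sum_{y \in V(F)} \iso(H, F-y).
\]
Each of the $k+1$ summands is at most $\aut(H)$, by~\eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\mathcal{B}_t$ be the event that the partial solution has size $k$ at the start of round~$t$. Let $C_t$ be the set of candidate pairs in that round, namely the pairs $(v_1, v_2)$ with $v_j \in P_j^{(t)} \setminus S_j^{(t-1)}$ for both $j$ and $v_j = v_j^{(t)}$ for at least one $j$. Note that $|C_t| \leq 2t-1$. If the run reaches size $k+1$, it does so by accepting a pair from $C_t$ in a round $t$ for which $\mathcal{B}_t$ holds. Therefore
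\begin{equation}\label{eq:candidates}
Z_{k+1} \leq \sum_{t=1}^n \mathbf{1}\{\mathcal{B}_t\} \sum_{(v_1, v_2) \in C_t} \iso\left(G_1\big[S_1^{(t-1)} \cup \{v_1\}\big],\, G_2\big[S_2^{(t-1)} \cup \{v_2\}\big]\right).
\end{equation}

Fix $t$ and condition on the history of the first $t-1$ rounds. This history determines $\mathcal{B}_t$, the current partial solution, the vertices $v_1^{(t)}, v_2^{(t)}$, and hence $C_t$. On $\mathcal{B}_t$ it also determines $Z_k$. A given history occurs exactly when the vertex pairs revealed in it have the recorded edge statuses, so all other edge statuses remain independent fair bits.

Suppose that $\mathcal{B}_t$ holds, and take $(v_1, v_2) \in C_t$ with $v_1 = v_1^{(t)}$. Condition further on all of $G_2$. Now $H := G_1[S_1^{(t-1)}]$ and $F := G_2[S_2^{(t-1)} \cup \{v_2\}]$ are fixed, and the $k$ edge statuses between $v_1$ and $S_1^{(t-1)}$ are still independent fair bits. By Claim~\ref{clm:extension}, the term of $(v_1, v_2)$ in~\eqref{eq:candidates} has conditional expectation at most
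\[
(k+1)\,2^{-k} \aut(H) = (k+1)\,2^{-k} Z_k.
\]
Averaging over $G_2$, the same bound holds given the history alone. It also holds for the pairs with $v_2 = v_2^{(t)}$, by exchanging the roles of the two graphs. Taking expectations in~\eqref{eq:candidates}, we conclude that
\[
\E[Z_{k+1}] \leq \sum_{t=1}^n (2t-1)(k+1)\, 2^{-k}\, \E\left[\mathbf{1}\{\mathcal{B}_t\} Z_k\right] \leq (k+1)\, n^2\, 2^{-k}\, \E[Z_k]. \qedhere
\]
\end{proof}

\section{Analysis of a greedy algorithm}\label{sec:greedy}

To see that~\eqref{eq:main} is sharp, we run the greedy algorithm of~\cite{GRS26} block by block. The blocks and adjacency vectors below are taken from the analysis in~\cite[Section~3]{GRS26}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $n$ be large, and set $K := \lceil (2+\eps)L \rceil$ and $b := \lfloor n/K \rfloor$. For $0 \leq k < K$, define the block $I_k := \{kb+1, \dots, (k+1)b\}$. The algorithm processes vertex $t$ of both graphs in round $t$ and keeps an isomorphism $\pi$ between its two subgraphs.

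Suppose that it enters block $I_k$ with a solution of size $k$. Call $(u,v) \in I_k \times I_k$ \emph{good} if extending $\pi$ by $u \mapsto v$ gives an isomorphism. Whether $(u,v)$ is good is known in round $\max\{u,v\}$, and Definition~\ref{def:online} allows a good pair to be accepted in that round. The algorithm accepts the first good pair it sees, breaking ties lexicographically, and then waits for the next block. If the block has no good pair, it accepts nothing further.

Condition on the history before block $I_k$. Each of the $2b$ vertices processed in this block has an adjacency vector to the $k$ accepted vertices of its own graph. With coordinates aligned by $\pi$, these vectors are independent and uniform on $\{0,1\}^k$, and $(u,v)$ is good exactly when its two vectors agree. The $b^2$ such events have probability $2^{-k}$ each. They are pairwise independent, since of any two of them, the second involves a vector that the first does not. So the number $N$ of good pairs has mean $\mu := b^2 2^{-k}$ and satisfies $\E[N^2] \leq \mu + \mu^2$. By the Cauchy--Schwarz inequality,
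\[
\Pr(N \geq 1) \geq \frac{\mu}{1+\mu} \geq \frac{1}{2}\min\{1, \mu\} = 2^{-1 - (k - \beta)_+},
\]
where $\beta := 2\log_2 b$ and $x_+ := \max\{x, 0\}$. Moreover,
\[
\sum_{k=0}^{K-1} (k-\beta)_+ \leq \int_0^K (x-\beta)_+\, dx = \frac{(K-\beta)^2}{2}
\qquad \text{and} \qquad
K - \beta = \eps L + O(\log L).
\]
Multiplying the conditional probabilities over the $K$ blocks, we find that the algorithm reaches size $K$ with probability at least $2^{-K - (K-\beta)^2/2} = n^{-\eps^2 L/2 - O(\log L)}$.
\end{proof}

\end{document}
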